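\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\An}{\ddot{\mathfrak H}^{\mathfrak c}}
\newcommand{\Bn}{\ddot{\mathfrak H}^-}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\tX}{\widetilde{\mathcal X}}
\newcommand{\V}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\DeclareMathOperator{\Cliff}{Cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\diag}{diag}
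\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Spin double affine Hecke algebras as Clifford algebras]
{Spin double affine Hecke algebras as Clifford algebras over their centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the center and the Morita type of Wang's rational double
affine Hecke algebras $\An$ and $\Bn$ for the spin symmetric group. The
center is the coordinate ring of an explicit smooth variety of matrices, of
dimension $2n$, and both algebras are Morita super-equivalent to the
Clifford algebra of a quadratic bundle of rank $2n$ on this variety. We
deduce the classification and the dimensions of all simple modules, the
structure of the completion at every central character, and a shifted hook
formula for the graded simple modules. The trigonometric algebras are
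treated by localization.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

The rational Cherednik algebra of $S_n$ at $t=0$ is described by a theorem
of Etingof and Ginzburg \cite{EG}. Its center is the ring of functions on
the Calogero-Moser space studied by Wilson \cite{Wi}, it is Morita
equivalent to its center, and each simple module has dimension $n!$. The
graded simple modules were studied by Gordon \cite{Gor}.

Wang \cite{W} constructed two counterparts of this algebra for the spin
symmetric group, the double affine Hecke-Clifford algebra $\An$ and the spin
double affine Hecke algebra $\Bn$. He proved their PBW property and the
Morita super-equivalence
\begin{equation}\label{eq:wang}
\An\cong \Cl_n\otimes\Bn,
\end{equation}
where $\Cl_n$ is the complex Clifford superalgebra on $n$ generators. He
also found a central polynomial subalgebra, and pointed to the
finite-dimensional representations as a subject for further study.

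These results were extended to the classical Weyl groups by Khongsap and
Wang \cite{KW}, and in the trigonometric case by Khongsap \cite{Kh}.
Recently Mattarei \cite{Ma} introduced nondegenerate double affine Hecke
algebras attached to supersymmetric Frobenius superalgebras and found their
supercenters at generic parameters; the rational algebras are not treated
there. To our knowledge, neither the full center nor the simple modules of
$\An$ and $\Bn$ have been determined.

In this paper we strengthen \eqref{eq:wang} by identifying the common Morita
type of the two algebras. Both questions are answered as a consequence.

\subsection{}

Let $(V,\omega)$ be a complex symplectic space of dimension $2n$, and let
$*$ denote the adjoint with respect to $\omega$. For $v\in V$ let $Q_v$ be
the operator $a\mapsto\omega(v,a)v$. Set
\[
\X=\bigl\{(X,Y,v)\bigm| X^*=-X,\ Y^*=Y,\ [X,Y]+XQ_v+Q_vX=1\bigr\}\big/Sp(V).
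\]
The space $V$ gives a vector bundle $\V$ on $\X$, with the symmetric form
$\beta(a,b)=\omega(a,Xb)$. Let $e\in\C S_n\subset\An$ be the symmetrizing
idempotent. The parameter $u$ of \cite{W} is assumed to be nonzero
throughout.

\begin{theorem}\label{th:main}
Let $n\ge1$.
\begin{enumerate}
\item The variety $\X$ is smooth, affine and irreducible of dimension $2n$,
and the center of $\An$ is isomorphic to $\C[\X]$.
\item We have $\An e\An=\An$ and $e\An e\cong\Cliff(\V,\beta)$. Hence $\An$
and $\Bn$ are Morita super-equivalent to the Clifford algebra
$\Cliff(\V,\beta)$.
\item The simple $\An$-modules are in bijection with the points of $\X$. The
module at $(X,Y,v)$ has dimension
\[
2^{\,n-\lfloor \ell/2\rfloor}\,n!,\qquad\text{where }\ell=\dim\ker X .
\]
\item The locus $\dim\ker X=\ell$ is nonempty if and only if
$\ell(\ell+1)/2\le n$, and then it is smooth of codimension
$\ell(\ell+1)/2$.
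\end{enumerate}
\end{theorem}

Thus the center is smooth, as in the Cherednik case. The difference is that
$\An$ fails to be Azumaya along a divisor, and the degeneration of $\beta$
accounts for this failure completely.

\subsection{}

In Section~\ref{sec:clifford} we find generators of the center and show that
$\An$, localized at the discriminant of the $y_i$, is the smash product of a
Clifford algebra with $S_n$. The variety $\X$ is studied in
Section~\ref{sec:variety}, and the isomorphisms in
Theorem~\ref{th:main} are constructed in Section~\ref{sec:isom}. In
Section~\ref{sec:simple} we obtain the simple modules and the completions,
and pass to the spin and trigonometric versions. In
Section~\ref{sec:graded} we show that the graded simple module labelled by a
strict partition $\lambda$ lies at a point where $X$ is nilpotent of Jordan
type $2\lambda$, and we compute its graded character.

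The overall plan follows \cite{EG} and \cite{Gor}, and the rank one
commutator arguments are modelled on the theory of the Calogero-Moser space
\cite{Wi}. The choice of $\X$ was guided by an analogy with the motion of
poles in the BKP equation, studied by Rudneva and Zabrodin \cite{RZ}. That
analogy is not used in the proofs. We do not treat the types $B$ and $D$ of
\cite{KW}.

\section{The rational double affine Hecke-Clifford algebra}
\label{sec:clifford}

\subsection{The algebra $\An$}

Modules over a superalgebra are $\Z_2$-graded, and isomorphisms of modules
are allowed to be odd. A simple module is of type $\mathsf Q$ if it has an
odd automorphism, and of type $\mathsf M$ otherwise. We write $[a,b]=ab-ba$
and $[a,b]_+=ab+ba$. The Clifford algebra of a symmetric form $\beta$ is
defined by $[a,b]_+=2\beta(a,b)$.

Let $\Cl_n$ have odd anticommuting generators $c_1,\dots,c_n$ with
$c_i^2=1$, and let $K=\Cl_n\rtimes\C S_n$. For $i\ne j$ let $s_{ij}$ be the
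transposition, and put
\[
\tau_{ij}=(1-c_ic_j)s_{ij}=s_{ij}+c_js_{ij}c_j .
\]
By rescaling the $x_i$ we may take $u=1$ in the definition of \cite{W}.

\begin{definition}
The superalgebra $H=\An$ is generated by $K$, commuting even elements
$x_1,\dots,x_n$, and commuting even elements $y_1,\dots,y_n$. Conjugation by
$S_n$ permutes the $x_i$ and the $y_i$, and
\begin{gather*}
c_jx_i=(-1)^{\delta_{ij}}x_ic_j,\qquad c_jy_i=y_ic_j,\\
[y_j,x_i]=\tau_{ij}\quad(i\ne j),\qquad
[y_i,x_i]=-\sum_{k\ne i}\tau_{ik}.
\end{gather*}
\end{definition}

By \cite[Theorem~2.2]{W}, multiplication gives a linear isomorphism
$\C[\ux]\otimes K\otimes\C[\uy]\cong H$. Hence, for the filtration with $K$
in degree $0$ and $x_i,y_i$ in degree $1$, the algebra $\gr H$ has the same
presentation with all $[y_j,x_i]$ set to zero. Let $Z$ be the center of $H$
as an ordinary algebra. By \cite[Proposition~2.15]{W}, it contains
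\[
Z'=\C[x_1^2,\dots,x_n^2]^{S_n}\otimes\C[y_1,\dots,y_n]^{S_n}.
\]
Both $H$ and $Z$ are finite $Z'$-modules, by the PBW property.

\subsection{Generators of the center}

\begin{proposition}\label{prop:center}
The algebra $Z$ is generated by the even elements
\[
\zeta_{k,l}=\sum_{i=1}^n\ \sum_{r+s=l}y_i^rx_i^{2k}y_i^s\qquad(k,l\ge0),
\]
and $\gr Z=\C[x_1^2,\dots,x_n^2,y_1,\dots,y_n]^{S_n}$ for the diagonal
action. Moreover, $Z$ is a normal domain.
\end{proposition}

\begin{proof}
For $i\ne j$ we have
\[
[y_j,x_i^2]=\bigl(x_i+x_j-(x_i-x_j)c_ic_j\bigr)s_{ij},\qquad
[y_j,x_i^{2k}]=\frac{x_i^{2k}-x_j^{2k}}{x_i^2-x_j^2}\,[y_j,x_i^2].
\]
Both expressions are symmetric in $i$ and $j$. So for $t\in\C$ the elements
$y_i+tx_i^{2k}$ commute, and $y_i\mapsto y_i+tx_i^{2k}$ defines an
automorphism of $H$ fixing $K$ and the $x_i$. (These are the analogues of
the Calogero-Moser flows.) Applying it to $\sum_iy_i^{l+1}\in Z$ and taking
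the coefficient of $t$, we get $\zeta_{k,l}\in Z$.

The symbol of $\zeta_{k,l}$ is $(l+1)\sum_ix_i^{2k}y_i^l$. By Weyl's
theorem, these sums generate the stated ring of invariants. Conversely,
expand a central element of $\gr H$ in the PBW basis. Commutation with the
$y_i$ excludes nontrivial permutations, and commutation with the $x_i$ then
excludes the $c_i$. Commutation with $K$ makes the element even in each
$x_i$ and $S_n$-invariant. This proves the first two assertions.

Finally, $\gr Z$ is a finitely generated normal domain, and these properties
lift from $\gr Z$ to $Z$.
\end{proof}

\subsection{The symmetrizing idempotent}

Put $e=\frac1{n!}\sum_{\sigma\in S_n}\sigma$. The next lemma adapts a trace
argument of \cite{EG}.

\begin{lemma}\label{lem:free}
Every finite-dimensional $H$-module $N$ is free over $\C S_n$, so that
$\dim N=n!\dim eN$. Moreover, $HeH=H$.
\end{lemma}

\begin{proof}
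Let $1\ne\sigma\in S_n$, and choose $j$ with $i=\sigma(j)\ne j$. Then
$g=s_{ij}\sigma$ commutes with $y_j$ and $c_j$. Taking ordinary traces on
$N$, we find
\[
0=\tr[y_j,x_ig]=\tr(\tau_{ij}g)=\tr\sigma+\tr(c_j\sigma c_j)=2\tr\sigma .
\]
So the character of $N$ is a multiple of the regular character. The
superalgebra $H/HeH$ is finite over $Z'$. If it were nonzero, it would have
a nonzero finite-dimensional module, and $e$ would kill that module.
\end{proof}

\subsection{The localization of $\An$}

Let $\delta=\prod_{i\ne j}(y_i-y_j)\in Z'$. Write $H^\circ=H[\delta^{-1}]$,
which contains $H$, and $Z^\circ=Z[\delta^{-1}]$. Put
\[
a_{ij}=\frac1{y_i-y_j}\quad(i\ne j),\qquad a_{ii}=0,\qquad
m_i=\sum_ka_{ik},
\]
and let $A=(a_{ij})$ and $M=\diag(m_i)$. In $H^\circ$ define
\begin{gather*}
r_{ik}=r_{ki}=a_{ik}(c_k-c_i)s_{ik},\qquad
\psi_i=x_ic_i+\sum_{k\ne i}r_{ik},\\
f_i=\psi_i+\sum_{k\ne i}a_{ik}(c_i-c_k),\qquad p_i=-f_i^2 .
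\end{gather*}
Conjugation by $S_n$ permutes the $\psi_i$, the $f_i$ and the $p_i$. Since
$f_ie=x_ic_ie=-c_ix_ie$, we have
\begin{equation}\label{eq:xe}
x_ie=-c_if_ie .
\end{equation}

\begin{lemma}\label{lem:gram}
The $f_i$ commute with all the $y_j$. With $P=\diag(p_i)$, the matrix of the
pairing $\beta(a,b)=\frac12[a,b]_+$ on $c_1,\dots,c_n,f_1,\dots,f_n$ is
\begin{equation}\label{eq:gram}
\begin{pmatrix}1&M+A\\ M-A&-P\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi_i=(x_i+\sum_{k\ne i}a_{ik}\tau_{ik})c_i$, and
\[
[y_i,a_{ik}\tau_{ik}]=\tau_{ik}=-[y_k,a_{ik}\tau_{ik}].
\]
Hence $\psi_i$ and $f_i$ commute with every $y_j$. The elements $x_ic_i$ and
$r_{ik}$ anticommute with every $c_j$, and therefore so does $\psi_i$. It
follows that $r_{ik}\psi_j=-\psi_{s_{ik}(j)}r_{ik}$.

Let $i\ne j$, and substitute $x_ic_i=\psi_i-\sum_kr_{ik}$ into
$[x_ic_i,x_jc_j]_+=0$. The only nonzero mixed terms are
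\[
[r_{ij},\psi_j]_+=(\psi_j-\psi_i)r_{ij},\qquad
[\psi_i,r_{ji}]_+=(\psi_i-\psi_j)r_{ij},
\]
and they cancel. Thus
$[\psi_i,\psi_j]_+=-\sum_{k\ne i,\,l\ne j}[r_{ik},r_{jl}]_+$. The right side
lies in $\bigoplus_\sigma\C[\uy,\delta^{-1}]\Cl_n\sigma$, and the left side
commutes with $\C[\uy]$. So only the component $\sigma=1$ survives, and
\[
[\psi_i,\psi_j]_+=-2r_{ij}^2=-4a_{ij}^2 .
\]

Now $f_j=\psi_j+\sum_i(M+A)_{ij}c_i$, which gives the off-diagonal blocks of
\eqref{eq:gram}. It also gives, for $i\ne j$,
\begin{align*}
\beta(f_i,f_j)&=-2a_{ij}^2+\bigl((M-A)(M+A)\bigr)_{ij}\\
&=-2a_{ij}^2+(m_i-m_j)a_{ij}-\sum_{k\ne i,j}a_{ik}a_{kj}.
\end{align*}
This is zero, because $a_{ik}a_{kj}=a_{ij}(a_{ik}+a_{kj})$ for $k\ne i,j$.
\end{proof}

By Lemma~\ref{lem:gram} and the identity $[f^2,a]=[f,[f,a]_+]$, each $p_i$
commutes with all $y_j$, $c_j$ and $f_j$. Let $R$ be the commutative algebra
generated by $\C[\uy,\delta^{-1}]$ and the $p_i$. Let $V_R$ be the $R$-span
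of the $c_i$ and $f_i$.

\begin{proposition}\label{prop:local}
The $p_i$ are algebraically independent over $\C[\uy,\delta^{-1}]$, the
$R$-module $V_R$ is free on the $c_i$ and $f_i$, and
\[
H^\circ=\Cliff(V_R,\beta)\rtimes\C S_n,\qquad Z^\circ=R^{S_n}.
\]
\end{proposition}

\begin{proof}
Filter $H^\circ$ by the degree in $\ux$. The symbols of $f_i$ and $p_i$ are
$x_ic_i$ and $x_i^2$. By the PBW property, the ordered monomials
$p^\gamma f^\eta c^\epsilon\sigma$, with $\gamma\in\Z_{\ge0}^n$,
$\eta,\epsilon\in\{0,1\}^n$ and $\sigma\in S_n$, form a basis of $H^\circ$
over $\C[\uy,\delta^{-1}]$. This proves everything except the last equality.

The center of $H^\circ$ is $Z^\circ$. It commutes with $\C[\uy]$, so it lies
in $\Cliff(V_R,\beta)$. The determinant of \eqref{eq:gram} has leading term
$\pm p_1\cdots p_n$, so it is nonzero. As the rank is even, the center of
$\Cliff(V_R,\beta)$ is $R$. Hence $Z^\circ=R^{S_n}$.
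\end{proof}

\section{A variety of Calogero-Moser type}\label{sec:variety}

\subsection{The matrix equation}

Let $V$ have a symplectic basis $c_1,\dots,c_n$, $f_1,\dots,f_n$, with
$\omega(c_i,f_j)=\delta_{ij}$, so that $V_R=R\otimes V$. Let $G=Sp(V)$.
Write $\End V=\mathfrak g\oplus\mathfrak s$, where $*$ acts by $-1$ on
$\mathfrak g$ and by $1$ on $\mathfrak s$. The trace form is nondegenerate
on each summand. Note that $Q_v=\omega(v,\cdot)v$ lies in $\mathfrak g$.

\begin{definition}
Let $\tX=\mu^{-1}(1)$, where
$\mu:\mathfrak g\times\mathfrak s\times V\to\mathfrak s$ is given by
\[
\mu(X,Y,v)=[X,Y]+XQ_v+Q_vX .
\]
Let $\X=\Spec\C[\tX]^G$.
\end{definition}

We write $Q=Q_v$ and $W=Y+Q$, so that $W^*=Y-Q$ and $\mu=XW-W^*X$. On $\tX$
we have
\begin{equation}\label{eq:three}
XW-W^*X=1,\qquad [X,W]=1-2QX,\qquad [X,W^*]=1-2XQ .
\end{equation}

\begin{lemma}\label{lem:linear}
Let $(X,Y,v)\in\tX$.
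\begin{enumerate}
\item We have $W^kv=Y^kv$ and $\omega(v,W^kv)=0$ for $k\ge0$, and
$\det(t-W)=\det(t-Y)$.
\item The vectors $X^kY^lv$ $(k,l\ge0)$ span $V$.
\item The Jordan blocks of $X$ with eigenvalue $0$ have distinct even sizes.
In particular, $\ell=\dim\ker X$ satisfies $\ell(\ell+1)/2\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $Y^k$ is self-adjoint, $\omega(v,Y^kv)=0$. This gives the first
two claims. The third follows from
\[
\det(t-Y-Q)=\det(t-Y)\bigl(1-\omega(v,(t-Y)^{-1}v)\bigr).
\]

(2) Let $U$ be the span of the vectors $X^kW^lv$. It is stable under $X$,
and it is stable under $W$ by the second equation in \eqref{eq:three}. On
$V/U$ that equation becomes $[X,W]=1$. Taking traces gives $V/U=0$.

(3) If $E$ commutes with $X$, then $\tr(E[X,W])=0$, so
$\tr E=2\omega(v,XEv)$. Suppose that the $\C[X]$-module $V$ has a direct
summand $(\C[t]/t^m)^2$ with $m\ge1$, and let $(v_1,v_2)$ be the component
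of $v$ in it. One of $v_1,v_2$ divides the other, so after an automorphism
of the summand we have $v_2=0$. The projection $E$ onto the second copy then
has $Ev=0$ and $\tr E=m$, a contradiction. So the sizes are distinct. For an
element of $\mathfrak{sp}(V)$, nilpotent blocks of a given odd size occur an
even number of times. Hence all the sizes are even, and
$2+4+\dots+2\ell\le2n$.
\end{proof}

\subsection{Smoothness}

Tangent vectors to $\mathfrak g\times\mathfrak s\times V$ are denoted by
$(\dot X,\dot Y,\dot v)$.

\begin{proposition}\label{prop:transversal}
Let $(X,Y,v)\in\tX$, and let $\theta_1,\dots,\theta_\ell$ be a basis of
$\ker X$. Then $d\mu$ is surjective at this point, and the linear forms
$\omega(\theta_i,\dot X\theta_j)$, $i\le j$, are linearly independent on
$\ker d\mu$.
\end{proposition}

\begin{proof}
We have $\omega(a,\dot Xa)=\tr(Q_a\dot X)$. By polarization, a nontrivial
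combination of the given forms equals $\tr(T\dot X)$ for a nonzero
$T\in\mathfrak g$ with $XT=0$. So both assertions follow from this claim: if
$S\in\mathfrak s$ and $T\in\mathfrak g$ satisfy $XT=0$ and
\[
\tr\bigl(S\,d\mu(\dot X,\dot Y,\dot v)\bigr)=\tr(T\dot X)
\quad\text{for all }\dot X,\dot Y,\dot v,
\]
then $S=0$, and hence $T=0$.

The $\dot Y$-term on the left is $\tr([S,X]\dot Y)$, and
$[S,X]\in\mathfrak s$. So $[S,X]=0$, and $XS\in\mathfrak g$. The
$\dot v$-term is then $4\omega(\dot v,XSv)$, so $SXv=0$ and $SXQ=0$. The
$\dot X$-term gives $T=WS-SW^*$, since both sides lie in $\mathfrak g$. By
\eqref{eq:three},
\[
0=XT=(1+W^*X)S-XSW^*,\qquad\text{that is,}\qquad [XS,W^*]=S .
\]
Also $S[X,W^*]=S$, because $SXQ=0$. Induction now gives
\[
[X^kS,W^*]=kX^{k-1}S\qquad(k\ge1).
\]

Let $g(t)$ be the monic polynomial of least degree $k$ such that $g(0)=0$
and $g(X)S=0$. The last formula gives $g'(X)S=0$. By minimality
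$tg'(t)=kg(t)$, so $g=t^k$. Then $X^{k-1}S=0$, and minimality forces $k=1$.
Thus $S=0$.
\end{proof}

It follows that $\tX$ is smooth of pure dimension $\dim G+2n$. (It is
nonempty by Lemma~\ref{lem:normal} below.) By Lemma~\ref{lem:linear}(2), $G$
acts freely on it. By Luna's slice theorem \cite{Lu}, $\tX\to\X$ is a
principal $G$-bundle. So $\X$ is smooth of pure dimension $2n$, its points
are the $G$-orbits, and
\[
\V=(\C[\tX]\otimes V)^G
\]
is a projective $\C[\X]$-module of rank $2n$. This module carries the
tautological operators $X$ and $Y$, the section $v$, and the forms $\omega$
and $\beta(a,b)=\omega(a,Xb)$. It is generated by the sections $X^kY^lv$, by
Lemma~\ref{lem:linear}(2).

\subsection{A normal form}

For $Y\in\mathfrak s$ we have $\det(t-Y)=\pi_Y(t)^2$, where $\pi_Y$ is the
monic Pfaffian polynomial, of degree $n$. Let $\X^\circ\subset\X$ be the
open set where $\pi_Y$ has distinct roots. Consider the following triple
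over $R$:
\begin{equation}\label{eq:normal}
X=\begin{pmatrix}A-M&P\\1&A+M\end{pmatrix},\quad
Y=\begin{pmatrix}\diag(y_i)&0\\0&\diag(y_i)\end{pmatrix},\quad
v=\sum_ic_i .
\end{equation}
The matrix of $\omega(\cdot,X\cdot)$ is exactly \eqref{eq:gram}, so our two
uses of the letter $\beta$ agree.

\begin{lemma}\label{lem:normal}
The triple \eqref{eq:normal} satisfies $\mu=1$. It induces isomorphisms
\[
\C[\X^\circ]\cong R^{S_n},\qquad
\V^\circ:=\V\otimes_{\C[\X]}\C[\X^\circ]\cong V_R^{S_n},
\]
compatible with $X$, $Y$, $v$ and $\beta$.
\end{lemma}

\begin{proof}
For any triple in $\mathfrak g\times\mathfrak s\times V$ we have
\begin{equation}\label{eq:ranktwo}
(XQ+QX)a=\omega(a,Xv)\,v+\omega(v,a)\,Xv .
\end{equation}
In \eqref{eq:normal} we have $Xv=\sum_if_i$. Cut all matrices into
$2\times2$ blocks along the planes $\langle c_i,f_i\rangle$. By
\eqref{eq:ranktwo}, every block of $XQ+QX$ is the identity. The diagonal
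blocks of $[X,Y]$ are zero, and the others are minus the identity. Hence
$\mu=1$.

Conversely, take $(X,Y,v)\in\tX$ such that $\pi_Y$ has distinct roots $y_i$.
The generalized eigenspaces of $Y$ are mutually orthogonal symplectic
planes. A self-adjoint operator on a symplectic plane is a scalar, so they
are eigenspaces. Let $c_i'$ and $f_i'$ be the components of $v$ and $Xv$ in
the $i$th plane. By \eqref{eq:ranktwo}, the diagonal blocks of the equation
$\mu=1$ give $\omega(c_i',f_i')=1$. In the symplectic basis $c_i',f_i'$, the
other blocks of the equation say that the $(i,j)$ block of $X$ is $a_{ij}$
times the identity. The $(i,i)$ block of $X$ has trace zero, and its first
column is determined by $Xv=\sum_i f_i'$. So it equals
$\left(\begin{smallmatrix}-m_i&p_i\\1&m_i\end{smallmatrix}\right)$ for some
$p_i\in\C$. Thus the triple is conjugate to a specialization of
\eqref{eq:normal}, and the pairs $(y_i,p_i)$ are unique up to order.

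The morphism $\Spec R\to\tX$ given by \eqref{eq:normal} is equivariant for
the subgroup $S_n\subset G$ permuting the planes. We have shown that it
induces a bijection $\Spec R^{S_n}\to\X^\circ$. The source is an irreducible
variety and the target is smooth, so this is an isomorphism by Zariski's
main theorem. The pullback of $\V^\circ$ to $\Spec R$ is $V_R$,
equivariantly. Since $S_n$ acts freely on $\Spec R$, Galois descent gives
the second isomorphism.
\end{proof}

\subsection{The spectral map}

The polynomial $\det(t-X)$ is even in $t$. Its $n$ nontrivial coefficients,
together with those of $\pi_Y$, define a morphism $\Upsilon:\X\to\C^{2n}$.

\begin{proposition}\label{prop:finite}
The morphism $\Upsilon$ is finite, and $\X$ is irreducible.
\end{proposition}

\begin{proof}
Since $-1\in G$, a $G$-invariant polynomial in $(X,Y,v)$ is even in $v$, so
it is a polynomial in the entries of $X,Y,Q$. The symplectic invariants of a
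tuple of matrices are generated by the traces of words in the matrices and
their adjoints \cite{Pr}. As $G$ is reductive, $\C[\X]$ is therefore
generated by the traces of words in $X,W,Q$.

Let $\mathcal T$ be the subalgebra generated by the traces of words in $X$
and $W$. For such a word $U$ put $\langle U\rangle=\omega(v,Uv)$. The trace
of a word containing $Q$ is a product of functions $\langle U\rangle$. By
Lemma~\ref{lem:linear}(1) and \eqref{eq:three},
\begin{gather*}
\langle W^k\rangle=0,\qquad
\langle XU\rangle=\tfrac12\tr\bigl((1-[X,W])U\bigr)\in\mathcal T,\\
\langle U_1WXU_2\rangle=\langle U_1XWU_2\rangle-\langle U_1U_2\rangle
+2\langle U_1\rangle\langle XU_2\rangle .
\end{gather*}
Moving a letter $X$ to the front and using induction on the length, we get
$\langle U\rangle\in\mathcal T$ for all $U$. So $\mathcal T=\C[\X]$.

Let $\mathcal N$ be the variety of triples
$(X,W,\epsilon)\in(\End V)^2\times\C$ such that $[X,W]-\epsilon$ has rank at
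most one. The algebra $\C[\mathcal N]^{GL(V)}$ is finitely generated, and it
is graded by giving $X,W,\epsilon$ the degrees $1,1,2$. It is generated by
$\epsilon$ and the traces of words. Two matrices whose commutator has rank
at most one are simultaneously triangularizable \cite{Gu}. Hence all
invariants of positive degree vanish where $\epsilon=0$ and $X,W$ are
nilpotent. By the Nullstellensatz and the graded Nakayama lemma,
$\C[\mathcal N]^{GL(V)}$ is finite over the subalgebra generated by
$\epsilon$ and the coefficients of $\det(t-X)$ and $\det(t-W)$. Setting
$\epsilon=1$ maps $\C[\mathcal N]^{GL(V)}$ onto $\mathcal T$, and
$\det(t-W)=\pi_Y(t)^2$ on $\X$. So $\Upsilon$ is finite.

Each irreducible component of $\X$ has dimension $2n$, so it maps onto
$\C^{2n}$ and meets $\X^\circ$. The latter is irreducible by
Lemma~\ref{lem:normal}.
\end{proof}

\section{The algebra isomorphisms}\label{sec:isom}

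\subsection{The tautological operators as commutators}

By Propositions~\ref{prop:local} and \ref{prop:finite} and
Lemma~\ref{lem:normal}, we may identify
\[
\C[\X]\subset\C[\X^\circ]=Z^\circ,\qquad
\V\subset\V^\circ=V_R^{S_n}\subset H^\circ .
\]
Galois descent gives $\Cliff(\V^\circ,\beta)=\Cliff(V_R,\beta)^{S_n}$. So we
have an isomorphism of superalgebras
\begin{equation}\label{eq:theta}
\Theta:\Cliff(\V^\circ,\beta)\stackrel{\cong}{\longrightarrow}eH^\circ e,
\qquad a\mapsto ae .
\end{equation}
It remains to extend these identifications across the divisor $\delta=0$.
Put
\[
h_0=\sum_ix_i,\qquad h_1=\sum_iy_ix_i .
\]
These elements of $H$ commute with $S_n$.

\begin{lemma}\label{lem:ad}
Let $k\in\{0,1\}$.
\begin{enumerate}
\item For $a\in\V^\circ$ we have $\frac12[h_k,ae]=(Y^kXa)e$.
\item If $g\in Z^\circ[t]$ is monic of degree $2n$ and $g(Y^kX)v=0$, then
$g(t)=\det(t-Y^kX)$.
\end{enumerate}
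\end{lemma}

\begin{proof}
(1) By \eqref{eq:xe} we have $h_ke=-\sum_iy_i^kc_if_ie$. The sum on the
right commutes with $S_n$, so $[h_k,ae]=-\sum_iy_i^k[c_if_i,a]e$. Now
\[
-\tfrac12[c_if_i,a]=\beta(c_i,a)f_i-\beta(f_i,a)c_i
=\omega(c_i,Xa)f_i-\omega(f_i,Xa)c_i ,
\]
which is the component of $Xa$ in $Rc_i\oplus Rf_i$.

(2) By the Cayley-Hamilton theorem, it suffices to show that the vectors
$(Y^kX)^jv$, $0\le j<2n$, are linearly independent over $Z$. By (1), the
image of $(Y^kX)^jv$ under $\Theta$ is
$(\frac12\ad h_k)^j(\sum_ic_i)e\in H$. Its symbol in $\gr H$ is
$\sum_i(y_i^kx_i)^jc_ie$. The top degree part of a nontrivial relation would
give a nonzero polynomial of degree less than $2n$ over $\gr Z$ that
vanishes at each $y_i^kx_i$. Elements of $\gr Z$ are even in $x_i$, so this
polynomial would have the $2n$ distinct roots $\pm y_i^kx_i$ in the domain
$\C[\ux,\uy]$. This is impossible.
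\end{proof}

\subsection{The center of $\An$}

\begin{theorem}\label{th:center}
We have $Z=\C[\X]$ inside $Z^\circ$. Moreover,
\begin{equation}\label{eq:spectral}
\det(t-X)=\prod_i(t^2-x_i^2),\qquad \pi_Y(t)=\prod_i(t-y_i).
\end{equation}
\end{theorem}

\begin{proof}
The second formula is clear from \eqref{eq:normal}. By
Lemma~\ref{lem:ad}(1), we have $(X^jv)e=\sum_ix_i^jc_ie$ for all $j$. So
$g(t)=\prod_i(t^2-x_i^2)$ satisfies $(g(X)v)e=\sum_ig(x_i)c_ie=0$, and
Lemma~\ref{lem:ad}(2) gives the first formula.

By \eqref{eq:spectral} and Proposition~\ref{prop:finite}, $\C[\X]$ contains
$Z'$ and is finite over it. It is normal, since $\X$ is smooth. The algebra
$Z$ has the same properties, by Proposition~\ref{prop:center}. Both have the
same field of fractions as $Z^\circ$. So both are the integral closure of
$Z'$ in that field.
\end{proof}

\subsection{The spherical subalgebra}

\begin{theorem}\label{th:spherical}
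The map $\Theta$ restricts to an isomorphism of $Z$-superalgebras
\[
\Cliff(\V,\beta)\stackrel{\cong}{\longrightarrow}eHe,\qquad
X^kY^lv\mapsto\bigl(\tfrac12\ad h_0\bigr)^k\Bigl(\sum_iy_i^lc_i\Bigr)e .
\]
The functor $N\mapsto eN$ is an equivalence from $H$-modules to
$\Cliff(\V,\beta)$-modules.
\end{theorem}

\begin{proof}
The displayed formula follows from \eqref{eq:normal} and
Lemma~\ref{lem:ad}(1). The sections $X^kY^lv$ generate $\V$, so $\Theta$
maps $C=\Cliff(\V,\beta)$ into $B=eHe$. As $C$ is projective over $Z$, we
obtain inclusions
\[
C\subset B\subset C[\delta^{-1}].
\]
Since $Z$ is normal, the projective module $C$ is the intersection of its
localizations at the primes $\mathfrak p$ of height one. So it suffices to
show that $B_{\mathfrak p}=C_{\mathfrak p}$ for these primes.

This is clear if $\delta\notin\mathfrak p$. Suppose that
$\delta\in\mathfrak p$. The common zero set of $\delta$ and
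$\det X=\pm x_1^2\cdots x_n^2$ has codimension two in $\Spec Z'$, and
$\Upsilon$ is finite. Hence $\det X\notin\mathfrak p$. So $\beta$ is
unimodular of even rank over $Z_{\mathfrak p}$, and $C_{\mathfrak p}$ is an
Azumaya algebra. Therefore
$B_{\mathfrak p}=C_{\mathfrak p}\otimes_{Z_{\mathfrak p}}B'$, where $B'$ is
the centralizer of $C_{\mathfrak p}$ in $B_{\mathfrak p}$. The algebra $B'$
lies in the center of $C_{\mathfrak p}[\delta^{-1}]$, hence in the field of
fractions of $Z$, and it is finite over $Z_{\mathfrak p}$. By normality
$B'=Z_{\mathfrak p}$, as required.

The last assertion follows from $HeH=H$ (Lemma~\ref{lem:free}).
\end{proof}

Together with \eqref{eq:wang}, this proves parts (1) and (2) of
Theorem~\ref{th:main}.

\section{The simple modules}\label{sec:simple}

\subsection{The classification}

We identify the maximal ideals $\m$ of $Z$ with the points $(X,Y,v)$ of
$\X$, and put $\ell(\m)=\dim\ker X$. Since $H$ is finite over the finitely
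generated algebra $Z$, every simple $H$-module is finite-dimensional and is
annihilated by a unique $\m$.

\begin{theorem}\label{th:simple}
For each $\m\in\X$ there is, up to isomorphism, exactly one simple
$H$-module $L_\m$ annihilated by $\m$. With $\ell=\ell(\m)$, we have
\[
L_\m\cong(\C S_n)^{\oplus 2^{\,n-\lfloor\ell/2\rfloor}}
\]
as a representation of $S_n$. The module $L_\m$ is of type $\mathsf M$ for
even $\ell$, and of type $\mathsf Q$ for odd $\ell$.
\end{theorem}

\begin{proof}
The fiber of $\Cliff(\V,\beta)$ at $\m$ is $\Cliff(V,\beta)$, and the
radical of $\beta$ is $\ker X$. The ideal generated by $\ker X$ is
nilpotent, with quotient $\Cl_{2n-\ell}$. This superalgebra has a unique
simple module. Its dimension is $2^{\lceil(2n-\ell)/2\rceil}$, and it is of
type $\mathsf M$ exactly when $\ell$ is even. Now apply
Theorem~\ref{th:spherical} and Lemma~\ref{lem:free}.
\end{proof}

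\subsection{The local structure}

Let $\mathcal O$ be a ring of formal power series over $\C$ in $2n$
variables, of which $\ell(\ell+1)/2$ are denoted by $w_{ij}$
$(1\le i\le j\le\ell)$. Let $\mathcal U_\ell$ be the $\mathcal O$-superalgebra
with odd generators $\theta_1,\dots,\theta_\ell$ and relations
$[\theta_i,\theta_j]_+=2w_{ij}$ for $i\le j$.

\begin{theorem}\label{th:completion}
Let $\m\in\X$ and $\ell=\ell(\m)$.
\begin{enumerate}
\item Near $\m$, the locus $\dim\ker X=\ell$ is smooth of codimension
$\ell(\ell+1)/2$.
\item The localization and the completion of $H$ at $\m$ are given by
superalgebra isomorphisms
\[
H_\m\cong\Mat_{n!}\bigl(\Cliff(\V,\beta)_\m\bigr),\qquad
\widehat H_\m\cong\Mat_{n!}(\Cl_{2n-\ell}\otimes\mathcal U_\ell).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lift a complement of $\ker X$ to a free direct summand $\V_1$ of
$\V_\m$. The form $\beta$ is unimodular on $\V_1$, so
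$\V_\m=\V_1\oplus\V_1^\perp$. A basis $\theta_1,\dots,\theta_\ell$ of
$\V_1^\perp$ reduces to a basis of $\ker X$. The locus in question is cut
out near $\m$ by the functions $w_{ij}=\omega(\theta_i,X\theta_j)$,
$i\le j$. Pull them back to $\tX$. At a point over $\m$ we have
$X\theta_i=0$, so their differentials are $\omega(\theta_i,\dot X\theta_j)$.
These are linearly independent by Proposition~\ref{prop:transversal}. Hence
the $w_{ij}$ are part of a regular system of parameters of $Z_\m$.

(2) Let $C=\Cliff(\V,\beta)_\m$. Its quotient by the Jacobson radical is
$\overline C=\Cl_{2n-\ell}$. By Theorem~\ref{th:spherical} and
Lemma~\ref{lem:free}, $\mathcal P=H_\m e$ is a finitely generated projective
right $C$-module, and $H_\m=\End_C(\mathcal P)$. The finite-dimensional left
$H$-module $\overline{\mathcal P}=\mathcal P\otimes_C\overline C$ satisfies
$e\overline{\mathcal P}=\overline C$. So
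$\dim\overline{\mathcal P}=n!\dim\overline C$, by Lemma~\ref{lem:free}.

The right $\overline C$-modules $\overline{\mathcal P}$ and
$\overline C^{\,\oplus n!}$ both have odd automorphisms, namely left
multiplication by $c_1$ and by $v$ (note that $v^2=n$). Over a complex
Clifford superalgebra, a finite-dimensional module with an odd automorphism
is determined up to even isomorphism by its dimension. So these two modules
are evenly isomorphic. By projectivity and Nakayama's lemma,
$\mathcal P\cong C^{\oplus n!}$, which gives the first isomorphism.

After completion, $\V_1$ has an orthonormal basis. By the proof of (1),
$\widehat C\cong\Cl_{2n-\ell}\otimes\mathcal U_\ell$, which gives the second
isomorphism.
\end{proof}

\subsection{The spin and trigonometric versions}

The only facts needed about the other algebras of \cite{W} are the
isomorphism \eqref{eq:wang}, which is \cite[Theorem~4.2]{W}, and
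\cite[Theorems~5.2 and 5.6]{W}. The latter identify the trigonometric
algebras $\An_{tr}$ and $\Bn_{tr}$ with the localizations of $\An$ and $\Bn$
at the central element $y_1\cdots y_n$.

\begin{corollary}
\begin{enumerate}
\item The even center of $\Bn$ is $\C[\X]$, and the simple $\Bn$-modules are
in bijection with the points $\m$ of $\X$. The module at $\m$ has dimension
$2^{\lceil(n-\ell(\m))/2\rceil}\,n!$. It is of type $\mathsf M$ exactly when
$n-\ell(\m)$ is even.
\item Part (1), and Theorems~\ref{th:center}, \ref{th:spherical},
\ref{th:simple} and \ref{th:completion}, hold for $\Bn_{tr}$ and $\An_{tr}$
respectively, with $\X$ replaced by the open set $\det Y\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) An even element of $\Cl_n\otimes\Bn$ commuting with all the $c_i$ lies
in $1\otimes\Bn$. So the even centers of $\An$ and $\Bn$ agree. Let $U$ be
the simple $\Cl_n$-module, of dimension $2^{\lceil n/2\rceil}$, and let $N$
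be a simple $\Bn$-module. If $U$ and $N$ are both of type $\mathsf Q$, then
$U\otimes N$ is the sum of two copies of a simple module of type
$\mathsf M$. Otherwise $U\otimes N$ is simple, and it is of type $\mathsf Q$
exactly when one factor is. This gives a bijection between the simple
modules of $\Bn$ and of $\An$ (see \cite[Section~12.2]{Kle}). The claim now
follows from Theorem~\ref{th:simple}.

(2) Localize at $\det Y=(y_1\cdots y_n)^2$.
\end{proof}

\section{The graded simple modules}\label{sec:graded}

\subsection{The affine Hecke-Clifford subalgebra}

Put
\[
J_i=\sum_{k<i}\tau_{ik},\qquad z_i=y_ix_i+J_i .
\]
By \cite[Theorem~2.10]{W}, the $z_i$ and $K$ generate a copy of Nazarov's
degenerate affine Hecke-Clifford algebra. In particular the $z_i$ commute,
$c_jz_i=(-1)^{\delta_{ij}}z_ic_j$, and the coefficients of
\[
F(s)=\prod_i(s-z_i^2)
\]
commute with $K$ (see \cite{Naz} and \cite[Proposition~2.5]{W}).

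\begin{proposition}\label{prop:XW}
The coefficients of $F$ lie in $Z$, and $\det(t-XW)=F(t^2-t)$.
\end{proposition}

\begin{proof}
As in Cherednik's theory \cite{Ch}, consider $\varpi=y_1w$, where $w$ is the
cycle $i\mapsto i+1 \pmod n$. For $i<n$ we have
\[
y_1\,y_{i+1}x_{i+1}=(y_{i+1}x_{i+1}+\tau_{i+1,1})\,y_1 ,
\]
which gives $\varpi z_i=z_{i+1}\varpi$. Since $z_n=x_ny_n$, we also have
$\varpi z_n=z_1\varpi$. So the coefficients of $F$ commute with $\varpi$,
hence with $y_1$. They commute with $z_1=y_1x_1$, and $y_1$ is not a zero
divisor, so they commute with $x_1$. As they commute with $K$, they are
central.

Next, $e\tau_{ik}=e(1+c_ic_k)$, so
\[
eh_1=e\eta,\qquad\text{where }\ \eta=\sum_iz_i-\sum_{k<i}(1+c_ic_k).
\]
If $b$ commutes with $S_n$ and $eb=eb'$, then $e[h_1,b]=e[\eta,b']$. Put
$\Gamma=\frac12\ad\eta$. By Lemma~\ref{lem:ad}(1) and induction,
\begin{equation}\label{eq:gamma}
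\bigl((YX)^jv\bigr)e=e\,\Gamma^j\Bigl(\sum_ic_i\Bigr)\qquad(j\ge0).
\end{equation}
The operator $\Gamma$ is linear over $\C[z_1^2,\dots,z_n^2]$. With
$\Sigma_{ij}=\operatorname{sgn}(j-i)$, it satisfies
\[
\Gamma(c_j)=z_jc_j+\sum_i\Sigma_{ij}c_i,\qquad \Gamma(z_jc_j)=z_j^2c_j .
\]
The principal minors of $\Sigma$ are $1$ in even size and $0$ in odd size.
So the characteristic polynomial of $\Gamma$ on the span of the $c_j$ and
$z_jc_j$ is
\[
\det\bigl(t^2-t\Sigma-\diag(z_j^2)\bigr)
=\tfrac12\bigl(F(t^2-t)+F(t^2+t)\bigr).
\]
Its coefficients are central. By the Cayley-Hamilton theorem,
\eqref{eq:gamma} and Lemma~\ref{lem:ad}(2), it equals $\det(t-YX)$.

Let $g(t)=\det(t-XW)$. As $QX$ has rank at most one,
$\det(t-YX-\epsilon QX)$ is an affine function of $\epsilon$. Using
$W^*X=XW-1$, we get
\[
2\det(t-YX)=\det(t-WX)+\det(t-W^*X)=g(t)+g(t+1).
\]
So $g(t)$ and $F(t^2-t)$ have the same image under the map
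$\varphi(t)\mapsto\varphi(t)+\varphi(t+1)$. This map is injective on
polynomials.
\end{proof}

\subsection{The shifted hook formula}

The simple $K$-modules $D^\lambda$ are labelled by the strict partitions
$\lambda$ of $n$. The boxes in row $i$ of the shifted diagram of $\lambda$
have contents $\ct(\square)=0,1,\dots,\lambda_i-1$. The shifted hook length
$h^*(\square)$ is the hook length of the corresponding box in the diagram
with Frobenius symbol
$(\lambda_1,\lambda_2,\dots\,|\,\lambda_1-1,\lambda_2-1,\dots)$. We use two
known facts.

First, a symmetric polynomial in $J_1^2,\dots,J_n^2$ acts on $D^\lambda$ by
its value at the numbers $\ct(\square)(\ct(\square)+1)$; see
\cite{Naz, WW2}. Second, by a theorem of Wan and Wang
\cite[Theorem~A]{WW1}, the graded multiplicity of $D^\lambda$ in
$\Cl_n\otimes\C[\uy]$ is
\begin{equation}\label{eq:WW}
\prod_{\square\in\lambda}\frac{1+q^{\ct(\square)}}{1-q^{h^*(\square)}}
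\end{equation}
times a monomial in $q$ with positive coefficient.

Give $H$ the $\Z$-grading with $\deg y_i=1$, $\deg x_i=-1$ and $K$ in degree
$0$. Let the $x_i$ act by zero on $D^\lambda$, and let
$\Delta(\lambda)=\C[\uy]\otimes D^\lambda$ be the induced $H$-module, as in
\cite{W}. A proper graded submodule of $\Delta(\lambda)$ is zero in degree
$0$. So $\Delta(\lambda)$ has a unique maximal graded submodule, and we
denote the quotient by $L(\lambda)$. For a graded $H$-module $N$ with
finite-dimensional components, put $\ch_qN=\sum_k[N_k]q^k$, with
coefficients in the Grothendieck group of $K$.

\begin{theorem}\label{th:graded}
\begin{enumerate}
\item Each $L(\lambda)$ is a simple $H$-module. Its central character
$\m_\lambda$ lies in $\Upsilon^{-1}(0)$, and $\lambda\mapsto\m_\lambda$ is a
bijection from the strict partitions of $n$ onto $\Upsilon^{-1}(0)$.
\item At $\m_\lambda$, the operator $X$ is nilpotent with Jordan blocks of
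sizes $2\lambda_1,2\lambda_2,\dots$. In particular, $\ell(\m_\lambda)$ is
the number of parts of $\lambda$.
\item We have
\begin{align*}
\ch_qL(\lambda)&=\prod_{\square\in\lambda}\bigl(1-q^{h^*(\square)}\bigr)
\cdot\ch_q\bigl(\C[\uy]\otimes D^\lambda\bigr),\\
\dim_qL(\lambda)&=\dim D^\lambda\cdot
\prod_{\square\in\lambda}\frac{1-q^{h^*(\square)}}{1-q}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Following \cite{Gor}, consider the finite-dimensional graded module
\[
\overline\Delta(\lambda)=\Delta(\lambda)/\C[\uy]^{S_n}_+\Delta(\lambda),
\]
which maps onto $L(\lambda)$. Elements of $Z$ of degree $0$ act on it by
scalars, because they induce even endomorphisms of $D^\lambda$. Homogeneous
elements of nonzero degree act nilpotently. So there is a graded maximal
ideal $\m_\lambda\in\Upsilon^{-1}(0)$ which acts nilpotently on
$\overline\Delta(\lambda)$.

(2) The grading of $H$ extends to $H^\circ$, with $\deg c_i=0$,
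$\deg f_i=-1$ and $\deg p_i=-2$. By \eqref{eq:normal}, $X$ has degree $-1$
on $V_R$, while $Y$, $Q$ and $\omega$ have degree $1$. The module $\V$ is
generated by the homogeneous elements $X^kY^lv$, so it is graded. Hence so
is its fiber $V=\bigoplus_kV_k$ at $\m_\lambda$. We have $v\in V_0$, and
$\omega$ pairs $V_k$ with $V_{-1-k}$.

In particular $X$ is nilpotent. Choose a homogeneous Jordan basis for it.
Each Jordan chain occupies an interval of degrees. The form $\omega$
identifies the graded $\C[X]$-module $V$ with its dual, so the multiset of
these intervals is stable under $k\mapsto-1-k$. The intervals have distinct
lengths by Lemma~\ref{lem:linear}(3), so each of them is stable. They are
therefore of the form $[-\nu_i,\nu_i-1]$ for a strict partition $\nu$ of
$n$.

We compute the eigenvalues of $XW$. Let $k\ge0$. The map $X:V_{k+1}\to V_k$
is injective, and $QX$ vanishes on $V_{k+1}$. So \eqref{eq:three} gives
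$(XW)X=X(XW-1)$ on $V_{k+1}$. Also, $XW$ induces zero on $V_k/XV_{k+1}$. By
descending induction on $k$, the eigenvalues of $XW$ on $V_k$ are the
numbers $k+1-\nu_i$ with $\nu_i>k$. Hence its eigenvalues on $V_{\ge0}$ are
$-\ct(\square)$ for $\square\in\nu$. Since $(XW)^*=1-XW$, those on $V_{<0}$
are $1+\ct(\square)$. Thus, at $\m_\lambda$,
\[
\det(t-XW)=\prod_{\square\in\nu}
\bigl(t^2-t-\ct(\square)(\ct(\square)+1)\bigr).
\]
On the other hand, $z_i$ acts as $J_i$ on $D^\lambda\subset\Delta(\lambda)$.
So Proposition~\ref{prop:XW} gives the same formula with $\lambda$ in place
of $\nu$. Hence $\lambda$ and $\nu$ have the same multiset of contents. The
number of boxes of content $k$ is the number of parts greater than $k$, so
$\nu=\lambda$.

(1) The form $\beta$ has degree $0$ and is nondegenerate on $V/\ker X$, and
$\ker X\subset V_{<0}$. So, as a graded superalgebra,
\[
\Cliff(V/\ker X,\beta)\cong
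\End\bigl(\textstyle\bigwedge V_{>0}\bigr)\otimes\Cliff(V_0,\beta).
\]
Hence every simple object in the category of graded
$\Cliff(V,\beta)$-modules has the form $\bigwedge V_{>0}\otimes U$, where
$U$ is the simple $\Cliff(V_0,\beta)$-module placed in a single degree. Such
a module is unique up to shift, and it remains simple when the $\Z$-grading
is forgotten. By Theorem~\ref{th:spherical}, $L(\lambda)$ is simple, and all
graded composition factors of $\overline\Delta(\lambda)$ are shifts of
$L(\lambda)$.

The map $\lambda\mapsto\m_\lambda$ is injective by (2). Let
$\m\in\Upsilon^{-1}(0)$. By \eqref{eq:spectral}, the $x_i$ act nilpotently
on $L_\m$, and $\C[\uy]^{S_n}_+$ acts by zero. The common kernel of the
$x_i$ is a nonzero $K$-submodule, so it contains some $D^\lambda$. Then
$L_\m$ is a quotient of $\overline\Delta(\lambda)$, and $\m=\m_\lambda$.

(3) The module $\Delta(\lambda)$ is free over $\C[\uy]^{S_n}$. By the
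statement on composition factors just proved,
\[
\ch_q\Delta(\lambda)=d(q)\ch_qL(\lambda)
\]
for a power series $d(q)$ with $d(0)=1$. Apply $\dim e(-)$ to both sides. By
self-duality of $S_n$-modules and Frobenius reciprocity,
\[
e\Delta(\lambda)_k\cong\Hom_{S_n}(\C[\uy]_k,D^\lambda)
\cong\Hom_K(\Cl_n\otimes\C[\uy]_k,D^\lambda).
\]
So $\dim_qe\Delta(\lambda)$ is \eqref{eq:WW} times a monomial. By (2), the
degrees occurring in $V_{>0}$ are the nonzero contents of $\lambda$, with
multiplicity. Since $eL(\lambda)\cong\bigwedge V_{>0}\otimes U$, its graded
dimension is $\prod_\square(1+q^{\ct(\square)})$ times a monomial. Therefore
$d(q)$ is $\prod_\square(1-q^{h^*(\square)})^{-1}$ times a monomial, and the
monomial is $1$ because $d(0)=1$. This proves the first formula, and the
second follows by taking dimensions.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}. Part (3) is
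Theorem~\ref{th:simple}. In part (4), the bound on $\ell$ is
Lemma~\ref{lem:linear}(3), and the smoothness and codimension are
Theorem~\ref{th:completion}(1). If $\ell\ge1$ and $\ell(\ell+1)/2\le n$,
then $n$ has a strict partition with $\ell$ parts, so the locus is nonempty
by Theorem~\ref{th:graded}(2). For $\ell=0$ it is nonempty because
$\det X\ne0$ in $Z$, by \eqref{eq:spectral}.

\end{document}
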